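# A short proof of global well-posedness for axisymmetric MHD with only vertical viscosity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiu, Yu and Zheng proved that the non-resistive MHD system with only vertical viscosity is globally well-posed in $H^s(\mathbb R^3)$, $s>5/2$, for axisymmetric data with swirl-free velocity and azimuthal magnetic field. We give an elementary proof of the full theorem. The global Lipschitz bound follows from one $L^p$ energy inequality, the Biot–Savart formula, Morrey's inequality and Gronwall's lemma. The geometric input is that a ball of radius $\rho$ meets any circle in a set of length at most $2\pi\rho$.

## 1. Introduction

Consider, on $\mathbb R^3$, the system

$$
\begin{aligned}
\partial_tu+u\cdot\nabla u-\partial_z^2u+\nabla P&=b\cdot\nabla b,\\
\partial_tb+u\cdot\nabla b&=b\cdot\nabla u,\\
\operatorname{div}u=\operatorname{div}b&=0.
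\end{aligned}\tag{1}
$$

Let $(r,\theta,z)$ be cylindrical coordinates. We call a divergence-free pair $(u,b)$ *symmetric* if

$$
u=u_r(r,z)e_r+u_z(r,z)e_z,\qquad b=b_\theta(r,z)e_\theta .
$$

**Theorem 1** (Jiu–Yu–Zheng [10]). *Let $s>5/2$ and let $(u_0,b_0)\in H^s(\mathbb R^3)$ be symmetric. Then (1) has a unique solution $(u,b)\in C([0,\infty);H^s)$ with these initial data. It is symmetric, and*

$$
\partial_zu\in L^2_{\rm loc}([0,\infty);H^s),\qquad b_\theta/r\in C([0,\infty);H^{s-1}).
$$

### Previous work

Lei [12] proved global regularity in this symmetry class with full viscosity, and Ai and Li [2] lowered the regularity required of the data. Wang and Guo [15] and Abidi, Gui and Ke [1] treat vertical viscosity together with vertical magnetic diffusion. None of these results covers (1). The only proof of Theorem 1 that I know of is the original one.

Write $\omega=\operatorname{curl}u$. The proof in [10] first uses Lorentz spaces and energy estimates to obtain $\|\omega\|_{L^p}\lesssim\sqrt p$. Calderón–Zygmund theory then gives $\|\nabla u\|_{L^p}\lesssim p^{3/2}$, which grows too fast to close the estimates. Most of that paper is devoted to this obstacle. It uses:

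- maximal smoothing for the vertical heat flow, through an anisotropic Littlewood–Paley decomposition;
- a specially adapted paraproduct commutator estimate;
- estimates with loss of Besov regularity for transport and transport-diffusion equations.

### What is new

The theorem is that of [10], and the contribution here is the proof. Two observations remove all three steps above.

1. **A logarithmic inequality (Lemma 3).** The $L^2$ norms of $\partial_z\omega$ and $\partial_z\omega/r$ control $\|\partial_zu\|_{L^\infty}$ up to one logarithm. Both norms come directly from the basic energy estimates. The other entries of $\nabla u$ are linear combinations of $\partial_zu$, $\omega$ and $u_r/r$, so no singular integral is needed.
2. **Pointwise product bounds (5).** These allow us to differentiate the equations for $\omega$ and $b$ once without meeting $\nabla^2u$. The argument then closes with $\nabla\omega\in L^q$, $q>3$, and $\nabla b\in L^\infty$.

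Lorentz spaces are not needed either. The resulting a priori bound (Proposition 5) depends on $b_0$ only through its $H^1\cap W^{1,\infty}$ norm, whereas the Lipschitz bound in [10] uses a Hölder norm of $b_{0,\theta}/r$.

Several ingredients are borrowed. The unknowns $\omega_\theta/r$ and $b_\theta/r$ come from [14, 12], and Step 1 of Proposition 5 is essentially in [10]. Danchin and Paicu [6] treated the planar Boussinesq system by combining a $\sqrt p$ vorticity bound, one-directional dissipation and a logarithmic inequality. Lemma 3, an inequality in the tradition of [5, 3], makes their plan work in the present three-dimensional setting. The planar measure $dr\,dz$ in its proof is familiar in axisymmetric problems; see [7].

The global argument occupies Sections 2–4. Section 5 is the routine construction of solutions, included for completeness. Apart from textbook facts, the only result used without proof is the Kato–Ponce inequality, and it appears only in Section 5.

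**Notation.** We write $\|\cdot\|_p$ for the $L^p(\mathbb R^3)$ norm and $|\cdot|$ for the Euclidean norm of a vector or matrix. *Smooth* means belonging to every $H^\sigma$. For time-dependent functions it means $C^1$ in time with values in every $H^\sigma$. Since $s-2>1/2$, we can fix

$$
q\in(3,\infty)\ \text{ such that }\ H^{s-2}\subset L^q,\qquad \alpha=1-3/q>0 .
$$

Constants $C$ depend at most on $q$ and on the Sobolev indices involved.

## 2. Symmetric fields

Call a field $v=v_\theta(r,z)e_\theta$ *azimuthal*. If $v$ is smooth and azimuthal, integrating $(\operatorname{curl}v)_z=r^{-1}\partial_r(rv_\theta)$ gives

$$
\frac{v_\theta}{r}(x)=\int_0^1\lambda\,(\operatorname{curl}v)_z(\lambda x_1,\lambda x_2,z)\,d\lambda .
$$

By Plancherel's theorem, the map $f\mapsto\lambda f(\lambda x_1,\lambda x_2,z)$ has norm at most $1$ on $H^\sigma$ when $0<\lambda\le1$ and $\sigma\ge0$. Hence

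$$
\|v_\theta/r\|_{H^\sigma}\le C\|v\|_{H^{\sigma+1}}\qquad(\sigma\ge0).\tag{2}
$$

Let $(u,b)$ be smooth and symmetric. The fields $b$, $\omega=(\partial_zu_r-\partial_ru_z)e_\theta$ and $e_z\times u=u_re_\theta$ are azimuthal. By (2), the functions

$$
\Pi=b_\theta/r,\qquad \Gamma=\omega_\theta/r,\qquad a=u_r/r
$$

are smooth.

**Pointwise bounds.** For $u$ as above and any smooth azimuthal $v$,

$$
|\nabla u|^2=|\nabla u_r|^2+|\nabla u_z|^2+a^2,\qquad |\nabla v|^2=|\nabla v_\theta|^2+(v_\theta/r)^2 .\tag{3}
$$

Since $\partial_ru_r=-a-\partial_zu_z$ and $\partial_ru_z=\partial_zu_r-\omega_\theta$, we get

$$
|\nabla u|\le 2\big(|a|+|\omega|+|\partial_zu|\big).\tag{4}
$$

By (3) we have $|a|\le|\nabla u|$ and $|v|\le r|\nabla v|$. The identity $r\nabla a=\nabla u_r-ae_r$ gives $r|\nabla a|\le2|\nabla u|$. In the same way, $r|\nabla\Pi|\le2|\nabla b|$. As $|b|=r|\Pi|$, the product rule yields

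$$
|\nabla(av)|\le3|\nabla u|\,|\nabla v|,\qquad |\nabla(\Pi b)|\le3|\Pi|\,|\nabla b| .\tag{5}
$$

**The equations.** Let $(u,b)$ be a smooth symmetric solution of (1), and put $D_t=\partial_t+u\cdot\nabla$. For azimuthal $v$ we have $v\cdot\nabla u=av$. Also $b\cdot\nabla b=-\Pi b_\theta e_r$, whose curl is $-\partial_z(\Pi b)$. Thus

$$
D_tb=ab,\qquad D_t\omega-\partial_z^2\omega=a\omega-\partial_z(\Pi b).\tag{6}
$$

Since $b=\Pi\,re_\theta$, $\omega=\Gamma\,re_\theta$ and $D_t(re_\theta)=a\,re_\theta$, it follows that

$$
D_t\Pi=0,\qquad D_t\Gamma-\partial_z^2\Gamma=-\partial_z(\Pi^2).\tag{7}
$$

## 3. Two consequences of the Biot–Savart formula

In this section $u$ is the velocity of a smooth symmetric pair. Thus

$$
u(x)=\frac1{4\pi}\int\frac{\omega(y)\times(x-y)}{|x-y|^3}\,dy .\tag{8}
$$

For any function $f$ and any $\rho>0$, Hölder's inequality gives

$$
\int_{|x-y|\le\rho}\frac{|f(y)|}{|x-y|^2}\,dy\le C\rho^\alpha\|f\|_q,\qquad
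\int_{|x-y|>1}\frac{|f(y)|}{|x-y|^2}\,dy\le C\|f\|_2 .\tag{9}
$$

The first lemma rests on a pointwise bound of Shirota and Yanagisawa [13], whose proof we include.

**Lemma 2.** $\ \|a\|_\infty\le C(\|\Gamma\|_2+\|\Gamma\|_q)$.

*Proof.* By symmetry we may take $x=(r,0,z)$ with $r>0$, so that $u_r(x)=u_1(x)$. We have $\omega(y)=\Gamma(y)(-y_2,y_1,0)$. In (8), pair $y$ with $\bar y=(-y_1,y_2,y_3)$, and write $d=|x-y|$ and $\bar d=|x-\bar y|$. This gives

$$
4\pi u_r(x)=\int_{y_1>0}y_1(z-y_3)\big(d^{-3}-\bar d^{\,-3}\big)\Gamma(y)\,dy .
$$

Now $\bar d^{\,2}-d^2=4ry_1$, and $1-\tau^{3/2}\le\frac32(1-\tau)$ for $0\le\tau\le1$. Taking $\tau=d^2/\bar d^{\,2}$, we find

$$
0\le d^{-3}-\bar d^{\,-3}\le\frac{6ry_1}{d^3\,\bar d^{\,2}} .
$$

Since $y_1\le\bar d$ and $|z-y_3|\le d$, we obtain

$$
|a(x)|\le C\int\frac{|\Gamma(y)|}{|x-y|^2}\,dy.
$$

Apply (9) with $\rho=1$. ∎

The next lemma is the key step.

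**Lemma 3.** *Put $h=\|\partial_z\omega\|_2+\|\partial_z\Gamma\|_2$. For every integer $N\ge2$,*

$$
\|\nabla u\|_\infty\le C\big(\|a\|_\infty+\|\omega\|_N+Nh+e^{-\alpha N}\|\nabla\omega\|_q\big),
$$

*with $C$ independent of $N$.*

*Proof.* By (4), it suffices to bound $\omega$ and $\partial_zu$ at an arbitrary point $x$. Let $B_\rho$ be the ball of radius $\rho$ centred at $x$, and let $\varepsilon=e^{-N}$.

Average Morrey's inequality $|\omega(x)-\omega(y)|\le C|x-y|^\alpha\|\nabla\omega\|_q$ over $y\in B_\varepsilon$. By Hölder's inequality and $|B_\varepsilon|^{-1/N}\le e^3$,

$$
|\omega(x)|\le e^3\|\omega\|_N+C\varepsilon^\alpha\|\nabla\omega\|_q .
$$

Next put $f=|\partial_z\omega|=r|\partial_z\Gamma|$, a function of $(r,z)$ alone. Since (8) is a convolution,

$$
|\partial_zu(x)|\le\int\frac{f(y)}{|x-y|^2}\,dy .\tag{10}
$$

Any circle meets $B_\rho$ in a set of length at most $2\pi\rho$. Indeed, two points of that set are joined by a chord of length at most $2\rho$, hence by an arc of length at most $\pi\rho$. Integrating first along the circles on which $(r,z)$ is constant, we get

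$$
\int_{B_\rho}f^2\le2\pi\rho\iint f^2\,dr\,dz=\rho\int_{\mathbb R^3}|\partial_z\omega|\,|\partial_z\Gamma|\le\rho h^2 .
$$

By Cauchy–Schwarz, $\int_{B_\rho}f\le C\rho^2h$. Hence each of the $N$ shells

$$
e^{-k-1}<|x-y|\le e^{-k},\qquad 0\le k<N,
$$

contributes at most $Ch$ to (10). By (9), the region $|x-y|>1$ contributes at most $Ch$, and $B_\varepsilon$ contributes at most $C\varepsilon^\alpha\|\nabla\omega\|_q$. ∎

## 4. The global Lipschitz bound

We apply the following standard energy inequality to $\Gamma$, to $\omega$ and to $\nabla\omega$.

**Lemma 4.** *Let $u$ be smooth and divergence-free. Let $f,g$ be smooth, with values in a Euclidean space, and suppose that*

$$
D_tf-\partial_z^2f=F+\partial_zg,\qquad |F|\le m(t)|f|,
$$

*where $m\ge0$ is continuous. Then, for $2\le p<\infty$,*

$$
\|f(t)\|_p^2\le e^{2\int_0^tm}\Big(\|f(0)\|_p^2+p\int_0^t\|g\|_p^2\Big).
$$

*When $p=2$, one may add $\int_0^t\|\partial_zf\|_2^2$ to the left side.*

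*Proof.* We have $\partial_z(|f|^{p-2}f)=A\,\partial_zf$, where

$$
A=|f|^{p-2}\Big(I+(p-2)\frac{f\otimes f}{|f|^2}\Big)
$$

is symmetric and $0\le A\le(p-1)|f|^{p-2}I$. In particular,

$$
|g\cdot A\partial_zf|\le\tfrac12\,\partial_zf\cdot A\partial_zf+\tfrac{p-1}2|f|^{p-2}|g|^2 .
$$

Multiply the equation by $|f|^{p-2}f$, integrate by parts and use Hölder's inequality:

$$
\frac1p\frac d{dt}\|f\|_p^p+\frac12\int\partial_zf\cdot A\partial_zf\le m\|f\|_p^p+\frac{p-1}2\|g\|_p^2\|f\|_p^{p-2}.
$$

Thus $\frac d{dt}\|f\|_p^2\le2m\|f\|_p^2+p\|g\|_p^2$. For $p=2$ we have $A=I$, and we may keep $\|\partial_zf\|_2^2$ on the left. Gronwall's lemma finishes the proof. ∎

**Proposition 5.** *Let $(u,b)$ be a smooth symmetric solution of (1) on $[0,T]$, and put*

$$
K_0=\|\omega_0\|_{H^1}+\|\omega_0\|_{W^{1,q}}+\|b_0\|_{H^1}+\|b_0\|_{W^{1,\infty}} .
$$

*Then*

$$
\int_0^T\big(\|\nabla u\|_\infty+\|\nabla b\|_\infty\big)\,dt\le K,
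$$

*where $K$ depends only on $q$ and on upper bounds for $T$ and $K_0$.*

*Proof.* Below, $K$ denotes various constants of this kind. None of them depends on $p$ or $N$.

**Step 1: energy bounds.** By (3), $|\Pi_0|\le|\nabla b_0|$ and $|\Gamma_0|\le|\nabla\omega_0|$. Since $\Pi$ is transported by a divergence-free field,

$$
\|\Pi(t)\|_p\le K_0\qquad(2\le p\le\infty).
$$

Apply Lemma 4 to the equation for $\Gamma$ in (7), with $p=2$ and with $p=q$:

$$
\|\Gamma(t)\|_2+\|\Gamma(t)\|_q+\int_0^T\|\partial_z\Gamma\|_2^2\le K .
$$

Lemma 2 gives $\|a\|_\infty\le K$. Then $D_tb=ab$ gives $\|b\|_\infty\le K$, so $\|\Pi b\|_p\le K$ for all $p\ge2$. Also $\|\omega_0\|_p\le K$ for all $p\ge2$, because $W^{1,q}\subset L^\infty$. Applying Lemma 4 to the equation for $\omega$ in (6), we arrive at

$$
\|a(t)\|_\infty\le K,\qquad\|\omega(t)\|_p\le K\sqrt p\quad(2\le p<\infty),\qquad\int_0^Th^2\,dt\le K,\tag{11}
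$$

with $h$ as in Lemma 3.

**Step 2: one derivative.** Put $V(t)=\int_0^t\|\nabla u\|_\infty$. Differentiate (6), using $D_t\partial_j=\partial_jD_t-\partial_ju\cdot\nabla$. By (5),

$$
|D_t\nabla b|\le4|\nabla u|\,|\nabla b|
$$

and

$$
(D_t-\partial_z^2)\nabla\omega=F-\partial_z\nabla(\Pi b),\qquad|F|\le4|\nabla u|\,|\nabla\omega| .
$$

Integrating the first inequality along particle paths gives

$$
\|\nabla b(t)\|_\infty\le K_0e^{4V(t)} .\tag{12}
$$

By (5) again, $\|\nabla(\Pi b)\|_q\le3\|\Pi\|_q\|\nabla b\|_\infty\le Ke^{4V}$. Lemma 4 with $f=\nabla\omega$ and $p=q$ therefore gives

$$
\|\nabla\omega(t)\|_q\le Ke^{8V(t)} .\tag{13}
$$

**Step 3: closing the estimate.** Insert (11) and (13) into Lemma 3. For every $t\in[0,T]$ and every integer $N\ge2$,

$$
V'(t)\le K\big(1+\sqrt N+Nh(t)+e^{8V(t)-\alpha N}\big).
$$

Choose $N=\lceil 2+8V(t)/\alpha\rceil$. Then

$$
V'\le K(1+h)(1+V).
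$$

Hence $\log(1+V(T))\le K\int_0^T(1+h)\,dt$, which is bounded by (11). Together with (12), this proves the proposition. ∎

## 5. Proof of Theorem 1

What remains is the usual energy method for symmetric hyperbolic systems.

### Two standard inequalities

Let $\mathbb P$ be the Leray projection. For divergence-free pairs $W=(u,b)$ and $W'=(u',b')$, put

$$
B(W,W')=\big(\mathbb P(u\cdot\nabla u'-b\cdot\nabla b'),\ \mathbb P(u\cdot\nabla b'-b\cdot\nabla u')\big).
$$

The field $u\cdot\nabla b-b\cdot\nabla u$ is divergence-free, so (1) reads

$$
\partial_tW+B(W,W)=(\partial_z^2u,0).
$$

Integration by parts gives the cancellation $\langle B(W,W'),W'\rangle_{L^2}=0$.

Let $\Lambda=(1-\Delta)^{1/2}$. The Kato–Ponce inequality [11] states that, for $\sigma>0$,

$$
\|\Lambda^\sigma(fg)-f\Lambda^\sigma g\|_2\le C\big(\|\nabla f\|_\infty\|g\|_{H^{\sigma-1}}+\|f\|_{H^\sigma}\|g\|_\infty\big).
$$

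It bounds the $L^2$ norm of $\Lambda^\sigma B(W,W)-B(W,\Lambda^\sigma W)$ by $C\|\nabla W\|_\infty\|W\|_{H^\sigma}$. By the cancellation, smooth solutions therefore satisfy

$$
\frac d{dt}\|W\|_{H^\sigma}^2+2\|\partial_zu\|_{H^\sigma}^2\le C\|\nabla W\|_\infty\|W\|_{H^\sigma}^2 .\tag{14}
$$

Next let $W,W'\in C([0,T];H^s)$ be two solutions. By the equation, both belong to $C^1([0,T];L^2)$. Since

$$
B(W,W)-B(W',W')=B(W-W',W)+B(W',W-W'),
$$

the cancellation gives

$$
\frac d{dt}\|W-W'\|_2^2\le C\|\nabla W\|_\infty\|W-W'\|_2^2 .\tag{15}
$$

As $H^s\subset W^{1,\infty}$, this proves uniqueness.

### Smooth data

Let $W_0$ be smooth and symmetric, and let $E_n$ be the Fourier projection onto $\{|\xi|\le2^n\}$, $n\ge0$. On divergence-free pairs in $E_nL^2$, solve the ordinary differential equation

$$
\partial_tW_n+E_nB(W_n,W_n)=(\partial_z^2u_n,0),\qquad W_n(0)=E_nW_0 .
$$

Its solutions also satisfy (14). Taking $\sigma=s$ shows that they exist and are uniformly bounded in $H^s$ on $[0,\tau]$, where $\tau=c/(1+\|W_0\|_{H^s})$ and $c=c(s)>0$. By (14), they are then uniformly bounded in every $H^\sigma$ on the same interval.

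Consequently $W_n$ solves the system up to the error $(1-E_n)B(W_n,W_n)$, which is $O(2^{-n})$ in $L^2$. The computation giving (15) shows that $(W_n)$ is Cauchy in $C([0,\tau];L^2)$. By interpolation it is Cauchy in every $C([0,\tau];H^\sigma)$, and its limit is a smooth solution.

For each orthogonal matrix $Q$ fixing $e_z$, the map

$$
(u,b)\mapsto\big(Q^{-1}u(Q\,\cdot),\ (\det Q)\,Q^{-1}b(Q\,\cdot)\big)\tag{16}
$$

sends solutions to solutions. The symmetric pairs are exactly the divergence-free pairs fixed by all these maps. By uniqueness, the solution stays symmetric.

Proposition 5 and (14) now bound its $H^s$ norm on every bounded interval of existence. Since the local existence time depends only on that norm, the smooth solution is global.

### Data in $H^s$

We use the approximation argument of Bona and Smith [4], in a dyadic form similar to that of [9].

Let $W_0\in H^s$ be symmetric. The projections $E_n$ commute with (16), so $E_nW_0$ is smooth and symmetric. Let $W^n=(u^n,b^n)$ be the global smooth solution with this initial value.

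Fix $T>0$. By the choice of $q$, the quantity $K_0$ associated with $E_nW_0$ is at most $C\|W_0\|_{H^s}$. Proposition 5 therefore gives

$$
\int_0^T\|\nabla W^n\|_\infty\,dt\le K .
$$

From here on, $K$ depends only on $s$, $q$, $T$ and $\|W_0\|_{H^s}$.

Put $Z_n=W^{n+1}-W^n$ and $c_n=2^{-n}\|E_{n+1}W_0\|_{H^{s+1}}$. Plancherel's theorem and summation of a geometric series give

$$
\|Z_n(0)\|_2\le2^{-ns}c_n,\qquad \sum_{n\ge0}c_n^2\le C\|W_0\|_{H^s}^2 .
$$

By (15), (14) and interpolation, respectively, we have on $[0,T]$

$$
\|Z_n\|_2\le K2^{-ns}c_n,\qquad\|Z_n\|_{H^{s+1}}\le K2^nc_n,\qquad\|Z_n\|_{H^{s-1}}\le K2^{-n}c_n .
$$

For $j\le k$ it follows that

$$
|\langle Z_j,Z_k\rangle_{H^s}|\le\|Z_j\|_{H^{s+1}}\|Z_k\|_{H^{s-1}}\le K2^{j-k}c_jc_k .
$$

Hence, for $m>n$,

$$
\sup_{[0,T]}\|W^m-W^n\|_{H^s}^2\le K\sum_{j,k\ge n}2^{-|j-k|}c_jc_k\le 3K\sum_{j\ge n}c_j^2 ,
$$

which tends to $0$ as $n\to\infty$.

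Thus $W^n$ converges in $C([0,T];H^s)$, for every $T$, to a symmetric solution $(u,b)$ of (1) with initial value $W_0$. By (14), $\partial_zu^n$ is bounded in $L^2(0,T;H^s)$, so $\partial_zu$ belongs to this space. By (2), $b^n_\theta/r$ is Cauchy in $C([0,T];H^{s-1})$. Its limit is $b_\theta/r$, because $b^n\to b$ uniformly. This proves Theorem 1. ∎
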